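\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A second order variational inequality and a convergent path integral approach for the Bogoliubov-Fr\"ohlich Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quadratic model actions miss part of the logarithmic UV divergence of the Bogoliubov-Fr\"ohlich energy, and the second order cumulant correction that restores it has been neither variational nor controlled. We prove that, with explicit weights for the Matsubara frequencies, the second cumulant can be included in the Jensen-Feynman inequality. The new upper bound improves on the best quadratic action at every coupling and temperature, and its error is bounded explicitly and independently of the cutoff. We then construct a sequence of model actions with nonlinear memory whose variational energies converge to the exact ground state energy. The error after $n$ steps is $\mathcal{O}(1/n)$ at every coupling $\alpha$ and $\mathcal{O}(\alpha^{2n+2})$ at weak coupling, in both cases uniformly in the cutoff.
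\end{abstract}

\maketitle

\section{INTRODUCTION}

Feynman's variational method \cite{Feynman} bounds the energy of a polaron from above by comparing its effective action with a solvable model action. For the Fr\"ohlich polaron the method has been refined by optimizing over all quadratic actions \cite{Adamowski,Rosenfelder}, by using nonparabolic model potentials \cite{Luttinger}, and by adding the second cumulant \cite{Marshall,Lu}. These refinements change the energy by a few percent at most.

Much larger corrections arise for an impurity in a Bose-Einstein condensate. In units where $\hbar$, the impurity mass and the healing length equal one, the Bogoliubov-Fr\"ohlich Hamiltonian is \cite{Tempere}:
\begin{equation}
\hat H=\frac{\hat{\mathbf p}^2}{2}+\int d\bk\,\omega_k\hat a^\dagger_{\bk}\hat a_{\bk}
+\frac{\sqrt\alpha}{4\pi\mu}\int_{k<\Lambda}d\bk\,V_k e^{i\bk\cdot\hat\br}\left(\hat a_{\bk}+\hat a^\dagger_{-\bk}\right),
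\qquad
\omega_k=\frac{k\sqrt{k^2+2}}{2m_b},\quad V_k^2=\frac{k}{\sqrt{k^2+2}}.
\label{H}
\end{equation}
Here $m_b$ is the boson mass, $\mu=m_b/(1+m_b)$ the reduced mass, $\alpha>0$ the coupling constant and $\Lambda$ a finite cutoff. We omit the counterterm $\alpha\Lambda/(2\pi\mu)$ for the linear divergence, which drops out of all inequalities below, and we abbreviate:
\begin{equation}
\int_{\bk}(\cdots)=\frac{\alpha}{16\pi^2\mu^2}\int_{k<\Lambda}d\bk\,V_k^2\,(\cdots).
\end{equation}
At inverse temperature $\beta$, eliminating the phonons leaves a path integral over closed paths with the action:
\begin{equation}
\mathcal S_{\rm eff}=\frac12\int_0^\beta\dot\br^2d\tau-\A,\qquad
\A=\frac12\int_{\bk}\int_0^\beta\!\!\int_0^\beta d\tau\,d\sigma\,\mathcal G_k(\tau-\sigma)\cos\big(\bk\cdot[\br(\tau)-\br(\sigma)]\big),
\label{Seff}
\end{equation}
where $\mathcal G_k(u)=\cosh[\omega_k(|u|-\beta/2)]/\sinh(\omega_k\beta/2)$. We measure the free energy $F$ from that of a free impurity. For $\beta\to\infty$ it tends to the ground state energy $E$.

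Diagrammatic Monte Carlo (DiagMC) calculations \cite{Vlietinck} found energies far below those of Feynman's model action \cite{Tempere}. Grusdt \textit{et al.} \cite{Grusdt,Grusdt2} and Shchadilova \textit{et al.} \cite{Shchadilova} traced the difference to a term proportional to $\alpha^2\ln\Lambda$, using the renormalization group and correlated Gaussian wave functions. These methods agree well with DiagMC but do not provide bounds on their error. Lampart \cite{Lampart} proved that (\ref{H}) has a limit for $\Lambda\to\infty$ once the first two orders in $\alpha$ are subtracted, and obtained the exact coefficient of the logarithm (see also \cite{Hinrichs,Triay}). This leaves the finite part of the energy undetermined. As pointed out in \cite{Lampart}, the absence of a gap also prevents a direct use of perturbation theory for the ground state.

The work closest to ours is that of Ichmoukhamedov and Tempere \cite{IT}. They optimized a general quadratic memory kernel, added an approximation to the second cumulant, and recovered the DiagMC results at weak and intermediate coupling. They also noted that no inequality containing this cumulant seemed to be available, and found that their corrected energy falls below DiagMC at strong coupling. It therefore remained open whether the path integral approach can capture the full divergence while staying variational, and whether it can be continued to the exact energy.

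In this paper we answer both questions affirmatively. In Sec.~\ref{SecSecond} we derive the upper bound (\ref{upper}), which contains the second cumulant, and the two-sided estimate (\ref{twosided}), whose width depends on neither cutoff nor temperature. In Sec.~\ref{SecDrift} we construct upper bounds that converge to $E$ at every coupling, with the cutoff-independent error estimate (\ref{main}). All results are analytical, and the longer proofs are given in the appendices. They concern the model (\ref{H}), which describes a physical Bose polaron only when the impurity-boson interaction is weak.

\section{Second order inequality for a general memory kernel}\label{SecSecond}

We expand the path as $\br(\tau)=\br_0+\sqrt{2/\beta}\sum_{n\ge1}(\br_n^c\cos\nu_n\tau+\br_n^s\sin\nu_n\tau)$ with $\nu_n=2\pi n/\beta$, and collect $\br^c_n$ and $\br^s_n$ in a six-component vector $r_n$. The model action with memory kernel $x_n$ and its Jensen-Feynman bound are \cite{Adamowski,IT}:
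\begin{equation}
\mathcal S_0=\frac12\sum_{n\ge1}(\nu_n^2+x_n)|r_n|^2,\qquad
F_v[x]=\frac3\beta\sum_{n\ge1}\left[\ln\left(1+\frac{x_n}{\nu_n^2}\right)-\frac{x_n}{\nu_n^2+x_n}\right]-\frac{\av{\A}}{\beta},
\label{Fv}
\end{equation}
where averages are taken with $\mathcal S_0$. In terms of
\begin{equation}
f=\mathcal S_0-\mathcal S_{\rm eff}=\A+\frac12\sum_nx_n|r_n|^2,
\end{equation}
the exact free energy and its second order approximation are:
\begin{equation}
F=F_v[x]-\frac1\beta\ln\av{e^{f-\av f}},\qquad
F_2[x]=F_v[x]-\Sigma[x],\qquad \Sigma[x]=\frac{\Var f}{2\beta}.
\label{exact}
\end{equation}

Our starting point is a bound on the second variation of $\A$ that holds on every path. Let $\mathbf h$ be a variation with modes $h_n$. Differentiating (\ref{Seff}) twice, bounding the cosine by one and averaging over the direction of $\bk$ gives:
\begin{equation}
|\A''[\mathbf h,\mathbf h]|\le\frac16\int_{\bk}k^2\int_0^\beta\!\!\int_0^\beta d\tau\,d\sigma\,\mathcal G_k(\tau-\sigma)|\mathbf h(\tau)-\mathbf h(\sigma)|^2=\sum_n\bar x_n|h_n|^2 .
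\label{Hess}
\end{equation}
Since $\int_0^\beta\mathcal G_k(u)\cos(\nu_nu)du=2\omega_k/(\omega_k^2+\nu_n^2)$, the coefficients are $\bar x_n=\nu_n^2K_n$, where $K_n=K(\nu_n)$ and:
\begin{equation}
K(\nu)=\frac23\int_{\bk}\frac{k^2}{\omega_k(\omega_k^2+\nu^2)}
=\frac{4\sqrt2\,\kappa}{\pi}\int_0^\Lambda\frac{k^4\,dk}{(k^2+2)(k^4+2k^2+4m_b^2\nu^2)},\qquad
\kappa=\frac{\alpha\,m_b(1+m_b)^2}{3\sqrt2}.
\label{K}
\end{equation}
The last integrand is smaller than both $k^2/(k^2+2)^2$ and $k^2/(k^4+4m_b^2\nu^2)$. Hence, for every cutoff:
\begin{equation}
K(\nu)\le\kappa\min\left(1,\sqrt{\frac{2}{m_b\nu}}\right).
\label{Kbound}
\end{equation}
The mean and the variance of $\A$ both diverge with $\Lambda$, but its curvature relative to the kinetic energy stays bounded and vanishes at high frequency.

The average of the second variation is $\av{\A''[\mathbf h,\mathbf h]}=-\sum_n\tilde x_n|h_n|^2$, with:
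\begin{equation}
\tilde x_n=\frac43\int_{\bk}k^2\int_0^{\beta/2}du\,\mathcal G_k(u)\mathcal F_k(u)\sin^2\frac{\nu_nu}2,\qquad
\mathcal F_k(u)=\exp\left(-\frac{2k^2}\beta\sum_n\frac{1-\cos\nu_nu}{\nu_n^2+x_n}\right).
\end{equation}
Clearly $0\le\tilde x_n\le\bar x_n$. Because $\partial F_v/\partial x_n=3(x_n-\tilde x_n)/[\beta(\nu_n^2+x_n)^2]$, the optimal kernel of \cite{IT} solves $x=\tilde x$ and satisfies $0\le x_n\le\bar x_n$. From now on $x$ is an arbitrary kernel in this range.

Next we resolve the second cumulant in frequency. Let $f_N$ be the average of $f$ over the modes $n>N$ at fixed $r_1,\dots,r_N$, and define:
\begin{equation}
\Sigma_n[x]=\frac{1}{2\beta}\av{(f_n-f_{n-1})^2}\ge0 .
\end{equation}
The differences $f_n-f_{n-1}$ are uncorrelated, so that $\sum_{n\le N}\Sigma_n=\Var f_N/(2\beta)$ and $\sum_n\Sigma_n=\Sigma$. In Appendix~\ref{AppA} we prove that for all $\alpha$, $m_b$, $\beta$ and $\Lambda$:
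\begin{equation}
F\le F_+[x]\equiv F_v[x]-\sum_{n\ge1}\frac{\nu_n^2+x_n}{\nu_n^2+\bar x_n}\,\Sigma_n[x].
\label{upper}
\end{equation}
If $K_1<1$, which holds for all $\beta$ and $\Lambda$ when $\kappa<1$, the same quantities give a lower bound:
\begin{equation}
F\ge F_v[x]-\sum_{n\ge1}\frac{\nu_n^2+x_n}{\nu_n^2-\bar x_n}\,\Sigma_n[x].
\label{lower}
\end{equation}
The $\Sigma_n$ require only the integrals of the ordinary second cumulant, with one frequency sum truncated:
\begin{align}
\sum_{n\le N}\Sigma_n={}&\frac3{2\beta}\sum_{n\le N}\left(\frac{x_n-\tilde x_n}{\nu_n^2+x_n}\right)^2
+\int_{\bk}\int_{\mathbf q}\iiint_0^{\beta/2}du_1du_2dv\,\mathcal G_k(u_1)\mathcal F_k(u_1)\mathcal G_q(u_2)\mathcal F_q(u_2)\,\Phi(kqC_N),
\label{Sigma}\\
\Phi(y)={}&\frac{\sinh y}{y}-1-\frac{y^2}6,\qquad
C_N=\frac8\beta\sum_{n\le N}\frac{\sin(\nu_nu_1/2)\sin(\nu_nu_2/2)\cos(\nu_nv)}{\nu_n^2+x_n}.\nonumber
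\end{align}
As $\Phi(y)>0$ for $y\ne0$, we have $F_+[x]<F_v[x]$. Evaluated at the optimal kernel, (\ref{upper}) thus strictly improves on the best quadratic action.

For the explicit kernel $x=\bar x$ all weights in (\ref{upper}) equal one, and \emph{the unmodified second order expansion is itself an upper bound}. In this special case $f$ is convex, and the inequality can also be deduced from the convexity in $t$ of $t^{-1}\ln\av{e^{tf}}$ for convex functions of Gaussian variables (see Chen \cite{Chen} and references therein).

For any other kernel the weights tend to one at high frequency, where the logarithm originates. In Appendix~\ref{AppB} we use this to prove, without restriction on the coupling:
\begin{equation}
F_2[x]-36\varepsilon\le F\le F_+[x]\le F_2[x]+6\varepsilon,\qquad
\varepsilon=\frac1{m_b}\begin{cases}\kappa^3,&\kappa\le1,\\ \kappa^2(1+\ln\kappa),&\kappa\ge1.\end{cases}
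\label{twosided}
\end{equation}
Since $\varepsilon$ is independent of $\Lambda$ and $\beta$, the upper bound $F_+$ contains the entire UV divergence. At weak coupling it is exact through order $\alpha^2$, with a remainder that is uniform in the cutoff down to zero temperature.

We can now determine how much is gained over quadratic actions. Let $\sigma_1$ and $\alpha^2Q$ be the first and second terms on the right of (\ref{Sigma}) for $x=0$ and $N=\infty$. Appendix~\ref{AppC} shows that:
\begin{equation}
-8\varepsilon\le\min_xF_v[x]-\alpha^2Q-F\le41\varepsilon .
\label{quad}
\end{equation}
At zero temperature $\min_xF_v-\alpha^2Q$ is the approximation proposed in \cite{IT}, for which (\ref{quad}) supplies an error bound. Together with (\ref{twosided}) it also shows that $F_+$ lies below the best quadratic bound by at least $\alpha^2Q-50\varepsilon$. For $\beta\to\infty$ and large $\Lambda$:
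\begin{equation}
Q=\frac{1}{4\pi\mu}\left[\frac{\arcsin\mu}{\mu}-\sqrt{1-\mu^2}-\frac23\mu^2\right]\ln\Lambda+\mathcal O(1).
\label{Qlog}
\end{equation}
The gain therefore grows without bound with the cutoff. The first two terms in the bracket reproduce the exact coefficient of \cite{Lampart}, and the third removes the part already captured by the best quadratic action. That action misses $23\%$ of the logarithm for the value $m_b=3.8$ used in \cite{Vlietinck,IT}, and a fraction $1-4/(3\pi)\approx58\%$ for a very light impurity.

\section{Model actions with nonlinear memory}\label{SecDrift}

To remove the remaining finite error we turn to the ground state and use open paths on an imaginary time interval $[0,L]$, starting at the origin. Define:
\begin{equation}
\A_L=\int_0^Ldt\int_0^td\sigma\,W\big(\br(t)-\br(\sigma),t-\sigma\big),\qquad W(\br,u)=\int_{\bk}e^{-\omega_ku}\cos(\bk\cdot\br).
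\end{equation}
By the Feynman-Kac formula \cite{Feynman,Spohn}, the average $Z_L$ of $e^{\A_L}$ over Brownian paths is the expectation of $e^{-L\hat H}$ in the phonon vacuum at zero total momentum. The energy $E_L=-L^{-1}\ln Z_L$ satisfies $E_L\ge E$ and tends to $E$ for $L\to\infty$. Dropping the interaction across a given time changes $\A_L$ by at most:
\begin{equation}
\int_{\bk}\frac1{\omega_k^2}=4g\int_0^\Lambda\frac{k\,dk}{(k^2+2)^{3/2}}<3g,\qquad g=\frac{\alpha(1+m_b)^2}{4\pi}.
\end{equation}
Brownian increments are independent, so $\ln Z_{jL}\le j(\ln Z_L+3g)$ for every integer $j\ge1$. Letting $j\to\infty$ gives:
\begin{equation}
0\le E_L-E\le3g/L.
\label{EL}
\end{equation}

We take model actions $\mathcal S_0=\frac12\int_0^L|\dot\br-\bb_s|^2ds$ in the It\^o convention, where the drift $\bb_s$ is a bounded measurable functional of the path up to time $s$. Their paths solve $d\br=\bb_sds+d\mathbf B$, with $\mathbf B$ a Brownian motion. Controlled processes of this type were recently used to compute thermal path integrals with local potentials \cite{IS}. We write $\av{\cdot}^{\bb}$ for the model average, and $\av{\cdot}^{\bb}_s$ for the average over continuations of a given continuous path on $[0,s]$. Both are defined by Girsanov's weight $\exp(\int\bb\cdot d\br-\frac12\int|\bb|^2dt)$ relative to Brownian motion. This weight is normalized, and the Jensen-Feynman bound becomes:
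\begin{equation}
E_L[\bb]=\frac1L\av{\frac12\int_0^L|\bb_s|^2ds-\A_L}^{\bb}.
\end{equation}

The derivative of $\A_L$ with respect to a rigid displacement of the path after time $s$ is:
\begin{equation}
\mathbf D_s=\int_s^L\mathbf Y_{s,t}\,dt,\qquad \mathbf Y_{s,t}=\int_0^s\nabla W\big(\br(t)-\br(\sigma),t-\sigma\big)d\sigma .
\label{D}
\end{equation}
We define a sequence of model actions by using the expected value of $\mathbf D_s$ as the next drift:
\begin{equation}
\bb^{(0)}=0,\qquad\bb^{(n+1)}=\mathcal T\bb^{(n)},\qquad(\mathcal T\bb)_s=\av{\mathbf D_s}_s^{\bb}.
\label{iteration}
\end{equation}
This is a nonlinear counterpart of the equation $x=\tilde x$ for the memory kernel. Fixed point equations of this form underlie the adjoint matching method of stochastic control \cite{Adjoint}. What has to be shown here is that the iteration converges at a rate that survives the limit $\Lambda\to\infty$.

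The exact path integral is a fixed point. To see this we use the Clark-Ocone formula \cite{Nualart}: a differentiable functional of Brownian motion equals its mean plus the It\^o integral of its conditionally averaged derivative, taken in the sense of (\ref{D}). For $\psi_s=\av{e^{\A_L}}^0_s$ it gives $d\psi_s=\psi_s\bb^*_s\cdot d\br$, and hence:
\begin{equation}
\frac{e^{\A_L}}{\psi_s}=\exp\left(\int_s^L\bb_t^*\cdot d\br-\frac12\int_s^L|\bb_t^*|^2dt\right),\qquad
\bb^*_s=\frac{\av{\mathbf D_se^{\A_L}}^0_s}{\av{e^{\A_L}}^0_s}.
\label{Follmer}
\end{equation}
Thus F\"ollmer's drift $\bb^*$ \cite{Follmer}, which is bounded at finite $\Lambda$, generates the exact distribution of the continuations of any path. In particular $\mathcal T\bb^*=\bb^*$. Averaging the logarithm of (\ref{Follmer}) at $s=0$ over the model paths gives:
\begin{equation}
E_L[\bb]-E_L=\frac1{2L}\int_0^L\av{|\bb_s-\bb_s^*|^2}^{\bb}ds .
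\label{gap}
\end{equation}

The first iteration can be performed explicitly. With $a_k=\omega_k+k^2/2$:
\begin{equation}
\bb^{(1)}_s=-\int_{\bk}\bk\,\frac{1-e^{-a_k(L-s)}}{a_k}\int_0^sd\sigma\,e^{-\omega_k(s-\sigma)}\sin\big(\bk\cdot[\br(s)-\br(\sigma)]\big).
\label{b1}
\end{equation}
It is the integrand in the Clark-Ocone expansion $\A_L=\av{\A_L}^0+\int\bb^{(1)}\cdot d\br$, which Bley and Thomas \cite{Bley} used to obtain lower bounds for the Fr\"ohlich and Nelson models. Used as a drift it gives the upper bound:
\begin{equation}
E_L[\bb^{(1)}]=E_L[0]-\frac1{2L}\int_0^L\av{|\bb^{(1)}_s|^2}^{\bb^{(1)}}ds,
\label{E1}
\end{equation}
where $E_L[0]$ tends to the mean-field energy $-\int_{\bk}a_k^{-1}$ for $L\to\infty$. If the last average were taken over free paths, (\ref{E1}) would be the second order cumulant expansion. Taking it over the model paths restores the variational inequality.

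To prove convergence, note that on every path:
\begin{equation}
|\mathbf Y_{s,t}|\le\ell(t-s),\qquad\ell(u)=\int_{\bk}\frac{k}{\omega_k}e^{-\omega_ku}.
\label{ell}
\end{equation}
Without a cutoff $\ell(u)\sim2g/u$ at short times, so that the direct bound $|\mathbf D_s|\le\int\ell\,du$ diverges as $\ln\Lambda$. However, two drifts need time to produce different distributions. By Girsanov's formula the relative entropy of their path distributions on $[s,t]$ is $\frac12\langle\int_s^t|\bb_v-\bb'_v|^2dv\rangle^{\bb}_s$. By Pinsker's inequality \cite{BLM} the squared $L^1$ distance of the distributions is at most twice this entropy. Since $\mathbf Y_{s,t}$ depends only on the path up to time $t$:
\begin{equation}
|(\mathcal T\bb-\mathcal T\bb')_s|\le\int_s^Ldt\,\ell(t-s)\left(\av{\int_s^t|\bb_v-\bb'_v|^2dv}_s^{\bb}\right)^{1/2}.
\label{Pinsker}
\end{equation}
The square root removes the singularity at $t=s$.

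As is usual for iterations in control theory \cite{KSS}, we introduce a weighted norm $\|\bb\|_\lambda=\sup_{s,\br}e^{-\lambda(L-s)}|\bb_s|$ with $\lambda\ge0$. The square root in (\ref{Pinsker}) is at most $e^{\lambda(L-s)}\min[t-s,1/(2\lambda)]^{1/2}\|\bb-\bb'\|_\lambda$. The remaining integral is estimated in Appendix~\ref{AppD}, with the result:
\begin{equation}
\|\mathcal T\bb-\mathcal T\bb'\|_\lambda\le\theta_\lambda\|\bb-\bb'\|_\lambda,\qquad
\theta_\lambda=\frac{7g}{\sqrt{2\lambda}}\ln\left(1+\sqrt{6m_b\lambda}\right),\qquad\theta_0=7g\sqrt{3m_b}.
\label{contraction}
\end{equation}
We also need a starting point whose distance from $\bb^*$ does not grow with the cutoff. We prove in Appendix~\ref{AppD} that the explicit drift (\ref{b1}) has this property. For all paths, $s$, $L$ and $\Lambda$:
\begin{equation}
|\bb^{(1)}_s-\bb^*_s|\le\delta\equiv42g\ln\left[1+35g(1+m_b)\right].
\label{first}
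\end{equation}
It follows that $|\bb^{(n)}_s-\bb_s^*|\le\delta e^{\lambda L}\theta_\lambda^{n-1}$. Inserting this in (\ref{gap}) and using (\ref{EL}), we obtain for all $\alpha$, $m_b$, $\Lambda$, $L$, $\lambda\ge0$ and $n\ge1$:
\begin{equation}
0\le E_L[\bb^{(n)}]-E\le\frac{3g}{L}+\frac{\delta^2}2\,e^{2\lambda L}\,\theta_\lambda^{2n-2}.
\label{main}
\end{equation}
The right-hand side does not contain the cutoff. Each step therefore gives an upper and a lower bound on $E$ whose separation is known in advance.

For $n=1$ we may take $\lambda=0$ and $L\to\infty$ at any coupling. The error of (\ref{E1}) is then at most $\delta^2/2$, which is $\mathcal O(\alpha^4)$ at weak coupling. This bound is thus exact through third order, one order beyond Sec.~\ref{SecSecond}. If $\theta_0<1$, the same choice gives geometric convergence in $n$, with an error $\mathcal O(\alpha^{2n+2})$.

At arbitrary coupling we choose $\lambda>0$ such that $\theta_\lambda\le1/e$, which is possible because $\theta_\lambda\to0$ for $\lambda\to\infty$. With $L=n/(2\lambda)$:
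\begin{equation}
0\le E_L[\bb^{(n)}]-E\le\frac{6g\lambda}{n}+\frac{\delta^2}{2}e^{2-n}.
\end{equation}
At strong coupling $\lambda=\mathcal O(\alpha^2\ln^2\alpha)$ suffices. The number of iterations needed for a given absolute accuracy hence grows only as $\alpha^3\ln^2\alpha$, and is independent of $\Lambda$.

\section{Conclusion}

We have shown that the path integral treatment of the Bogoliubov-Fr\"ohlich model can be carried beyond quadratic actions without giving up the variational principle. A weighted second cumulant gives an upper bound that contains the whole UV divergence at every coupling and temperature. Model actions with nonlinear memory then give upper bounds that converge to the exact ground state energy, uniformly in the cutoff.

The constants in our error estimates are crude. For $m_b=3.8$ one has $\kappa\approx20.6\,\alpha$, so that at the cutoffs used in DiagMC the estimate (\ref{twosided}) is numerically informative only at very weak coupling. The upper bounds (\ref{upper}) and (\ref{E1}) do not involve these constants, and we have not evaluated them numerically. The iterations beyond the first involve nested path averages, and (\ref{main}) controls their number but not their cost. A simulation of the Langevin equation with the explicit drift (\ref{b1}) would be the natural next step for a comparison with DiagMC.

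\appendix

\section{Proving the second order inequality}\label{AppA}

The vectors $z_n=\sqrt{\nu_n^2+x_n}\,r_n$ are independent standard Gaussians in the model system. In this appendix and the next, derivatives refer to these variables. According to (\ref{Hess}):
\begin{equation}
-\sum_np_n^-|h_n|^2\le f''[h,h]\le\sum_np_n^+|h_n|^2,\qquad p_n^\pm=\frac{\bar x_n\pm x_n}{\nu_n^2+x_n}\ge0 .
\label{ppm}
\end{equation}
We show that any $f$ that is bounded below and obeys bounds of this form satisfies:
\begin{equation}
\sum_n\frac{\Sigma_n}{1+p_n^-}\le\frac1\beta\ln\av{e^{f-\av f}}\le\sum_n\frac{\Sigma_n}{1-p_n^+},
\label{lemma}
\end{equation}
where the second inequality requires $\sup_np_n^+<1$. In view of (\ref{exact}), this proves (\ref{upper}) and (\ref{lower}).

First set all modes $n>M$ to zero, and write $z_n=B_n-B_{n-1}$ with $B_t$ a six-dimensional Brownian motion on $[0,M]$. The auxiliary time $t$ reveals the modes in order of frequency, as in the variational approach to field theory of Barashkov and Gubinelli \cite{BG}. The Bou\'e-Dupuis formula \cite{BD}, valid for measurable $f$ bounded below (Theorem 9 of \cite{Lehec}), states that:
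\begin{equation}
\ln\av{e^{f(z)}}=\sup_u\av{f(z+h)-\frac12\int_0^M|u_t|^2dt},\qquad h_n=\int_{n-1}^nu_t\,dt,
\label{BD}
\end{equation}
where $u$ runs over square integrable nonanticipating processes.

For $n-1<t\le n$, let $\eta_t$ be the average of $\nabla_nf$ given $B$ up to time $t$. The Clark-Ocone formula gives $f_n-f_{n-1}=\int_{n-1}^n\eta_t\cdot dB_t$. It\^o's isometry and the fact that $u$ is nonanticipating then yield:
\begin{equation}
\av{\int_{n-1}^n|\eta_t|^2dt}=2\beta\Sigma_n,\qquad\av{\nabla_nf\cdot h_n}=\av{\int_{n-1}^n\eta_t\cdot u_t\,dt}.
\end{equation}
Expand $f(z+h)$ to first order, and bound the remainder with (\ref{ppm}) and $|h_n|^2\le\int_{n-1}^n|u_t|^2dt$. The average on the right of (\ref{BD}), minus $\av f$, then lies between:
\begin{equation}
\sum_n\av{\int_{n-1}^n\left[\eta_t\cdot u_t-\frac{1+p_n^-}{2}|u_t|^2\right]dt}\quad\text{and}\quad
\sum_n\av{\int_{n-1}^n\left[\eta_t\cdot u_t-\frac{1-p_n^+}{2}|u_t|^2\right]dt}.
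\end{equation}
Choosing $u_t=\eta_t/(1+p_n^-)$ in the first expression and completing the square in the second proves (\ref{lemma}) for $M$ modes.

At finite $\Lambda$ the functional $\A$ is bounded and continuous in the $L^2$ norm of the path, and $\bar x_n$ is bounded. Therefore $\langle\exp(\frac12\sum_nx_n|r_n|^2)\rangle=\prod_n(1+x_n/\nu_n^2)^3$ is finite. By dominated convergence the truncated $f$ converges in mean square and the truncated $\av{e^f}$ converges. The weights in (\ref{lemma}) are bounded, so both inequalities pass to $M\to\infty$.

To obtain (\ref{Sigma}), expand $f_N$ in Hermite polynomials of $z_1,\dots,z_N$. Only even degrees occur, because $f$ is even. Degree two contributes $\frac12\tr\av{f_N''}^2$ to the variance. The matrix $\av{f''}$ is diagonal with sixfold entries $(x_n-\tilde x_n)/(\nu_n^2+x_n)$, which gives the first term of (\ref{Sigma}).

The higher degrees come from $\A$ alone. The variance of its partial average is the covariance of $\A[\br]$ and $\A[\br']$, for two model paths that share the first $N$ modes and are otherwise independent. Let $\Delta\br$ and $\Delta\br'$ be increments over intervals of lengths $u_1$ and $u_2$ whose centers are a time $v$ apart. Their covariance per component is $C_N$, so that:
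\begin{equation}
\av{e^{i\bk\cdot\Delta\br+i\mathbf q\cdot\Delta\br'}}=\mathcal F_k(u_1)\mathcal F_q(u_2)\,e^{-\bk\cdot\mathbf q\,C_N}.
\end{equation}
The term of order $j$ in $C_N$ is the contribution of Hermite degree $j$. Averaging over angles and removing $j=0$ and $j=2$ gives $\Phi(kqC_N)$. Periodicity and reflection symmetry reduce the time integrals to those of (\ref{Sigma}).

\section{Bounding the remainder}\label{AppB}

Let $f$ and $\tilde f$ be even functions with $\pm f''\le p$ and $\pm\tilde f''\le\tilde p$, where $p$ and $\tilde p$ are diagonal matrices with sixfold entries $p_n$ and $\tilde p_n$. Then:
\begin{equation}
|\Cov(f,\tilde f)|\le3\sum_np_n\tilde p_n .
\label{cov}
\end{equation}
As before it suffices to consider finitely many modes. Put $\varphi(t)=\langle f(z)\tilde f(z_t)\rangle$ with $z_t=tz+\sqrt{1-t^2}z'$, where $z'$ is an independent copy of $z$. Gaussian integration by parts gives $\varphi'(0)=\av{\nabla f}\cdot\langle\nabla\tilde f\rangle=0$ and $\varphi''(t)=\langle\tr f''(z)\tilde f''(z_t)\rangle$. The trace of a product of two positive matrices is nonnegative, so:
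\begin{equation}
2\tr(p\tilde p)\mp2\tr(f''\tilde f'')=\tr[(p-f'')(\tilde p\pm\tilde f'')]+\tr[(p+f'')(\tilde p\mp\tilde f'')]\ge0 .
\end{equation}
Thus $|\varphi''|\le\tr(p\tilde p)$ and $|\varphi(1)-\varphi(0)|\le\frac12\tr(p\tilde p)$, which is (\ref{cov}).

The partial average $f_N$ inherits these properties from $f$, so that $\sum_{n\le N}\Sigma_n\le\frac3{2\beta}\sum_{n\le N}p_n^2$ for every $N$. If $c_n$ decreases to zero, we can multiply by $c_N-c_{N+1}$ and sum over $N$:
\begin{equation}
\sum_nc_n\Sigma_n\le\frac3{2\beta}\sum_nc_np_n^2.
\label{Abel}
\end{equation}
Furthermore $K(\nu)$ is decreasing, and (\ref{Kbound}) gives:
\begin{equation}
\frac1\beta\sum_nK_n^2\min(1,K_n)\le\int_0^\infty\frac{d\nu}{2\pi}K^2\min(1,K)\le\frac{\kappa^2}{\pi m_b}\times
\begin{cases}3\kappa,&\kappa\le1,\\3+2\ln\kappa,&\kappa\ge1,\end{cases}
\label{eps}
\end{equation}
which is smaller than $\varepsilon$. The last inequality in (\ref{twosided}) now follows from (\ref{Abel}) with $p_n=2K_n$:
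\begin{equation}
F_+-F_2=\sum_n\frac{\bar x_n-x_n}{\nu_n^2+\bar x_n}\Sigma_n\le\sum_n\min(1,K_n)\Sigma_n\le6\varepsilon .
\end{equation}

For the first inequality in (\ref{twosided}) we split $\A=\A_<+\A_>$ into the phonons with $k<k_0$ and $k>k_0$, and likewise $K=K^<+K^>$. Each part obeys its own bound (\ref{Hess}). We take $k_0=0$ if $\kappa<1/2$ and $k_0=4\kappa$ otherwise. In both cases $K^>\le1/2$, since (\ref{K}) gives $K^>\le\min[\kappa,4\sqrt2\kappa/(\pi k_0)]$. Integrating (\ref{K}) over $\nu$ also gives:
\begin{equation}
\frac1\beta\sum_nK_n^<\le\frac16\int_{\bk,\,k<k_0}\frac{k^2}{\omega_k^2}\le\frac{\kappa k_0}{\sqrt2\,\pi m_b}\le2\varepsilon .
\label{low}
\end{equation}
The functional $\A_<$ is maximal on a constant path, where its first variation vanishes. Expanding around that path and averaging, we find that on every path:
\begin{equation}
\A_<-\av{\A_<}\le3\sum_nK_n^<\le6\beta\varepsilon .
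\label{lowA}
\end{equation}

The remainder $f_>=f-\A_<$ satisfies $\pm f_>''\le p$, with:
\begin{equation}
p_n=\frac{\nu_n^2K_n^>+x_n}{\nu_n^2+x_n}\le\min(1,2K_n),\qquad\frac1{1-p_n}\le\frac{1+K_n}{1-K_n^>}\le1+4K_n .
\end{equation}
Let $\Sigma^>$ and $\Sigma_n^>$ refer to $f_>$. Using (\ref{lemma}), (\ref{Abel}) and $K_np_n^2\le4K_n^2\min(1,K_n)$:
\begin{equation}
\frac1\beta\ln\av{e^{f_>-\av{f_>}}}\le\Sigma^>+4\sum_nK_n\Sigma_n^>\le\Sigma^>+24\varepsilon .
\label{highA}
\end{equation}
Finally, $\Var f_>\le\Var f+2|\Cov(\A_<,f_>)|$, and by (\ref{cov}) the covariance is at most $3\sum_nK_n^<$ in absolute value. Hence $\Sigma^>\le\Sigma+6\varepsilon$. Combining this with (\ref{exact}), (\ref{lowA}) and (\ref{highA}) gives $F\ge F_2-36\varepsilon$.

\section{Comparing with the best quadratic action}\label{AppC}

Put $y_n=x_n/\nu_n^2$, and let $\tilde y_n$ be the value of $\tilde x_n/\nu_n^2$ at $x=0$. Both lie in $[0,K_n]$, and $\sigma_1=\frac3{2\beta}\sum_n\tilde y_n^2$. A model path is obtained from a free path by multiplying mode $n$ by $1+t_n=(1+y_n)^{-1/2}$. We expand $\A$ to first order in this change. Gaussian integration by parts turns the average of the linear term into $-6\sum_nt_n\tilde y_n$, and (\ref{Hess}) bounds the remainder. Hence:
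\begin{equation}
F_v[x]-F_v[0]=\frac6\beta\sum_n(e_n+t_n\tilde y_n)+R,\qquad|R|\le\frac3\beta\sum_nK_nt_n^2\le\frac32\varepsilon,
\end{equation}
where we used $|t_n|\le\min(1,K_n/2)$ and (\ref{eps}), and where:
\begin{equation}
e_n=\frac12\left[\ln(1+y_n)-\frac{y_n}{1+y_n}\right]=t_n+\frac{t_n^2}2-\ln(1+t_n).
\end{equation}
These two forms show that $t_n^2\le e_n\le y_n^2/4$. For every kernel we therefore have $e_n+t_n\tilde y_n\ge-\tilde y_n^2/4$. For the kernel $y=\tilde y$, the inequality $t_n\le-\frac12y_n+\frac12y_n\min(1,y_n)$ gives $e_n+t_n\tilde y_n\le-\tilde y_n^2/4+\frac12K_n^2\min(1,K_n)$. Consequently:
\begin{equation}
-\frac32\varepsilon\le\min_xF_v[x]-F_v[0]+\sigma_1\le\frac92\varepsilon .
\end{equation}
Since $F_2[0]=F_v[0]-\sigma_1-\alpha^2Q$, adding (\ref{twosided}) at $x=0$ proves (\ref{quad}).

The zero temperature limit of $Q$ was calculated in Appendix B of \cite{IT}. After symmetrizing in the two momenta, that result reads:
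\begin{equation}
Q=\frac1{32\pi^2\mu^4}\sum_{j\ge2}\frac1{2j+1}\int_0^\Lambda\!\!\int_0^\Lambda dk\,dq\,\frac{V_k^2V_q^2\,(kq)^{2j+2}}{a_k^2a_q^2(a_k+a_q)^{2j-1}}.
\end{equation}
The series converges geometrically because $kq/(a_k+a_q)\le\mu<1$. At large momenta $V_k^2=1+\mathcal O(k^{-2})$ and $a_k=k^2/(2\mu)+\mathcal O(1)$, and the correction terms give convergent integrals. In polar coordinates the coefficient of $\ln\Lambda$ is then:
\begin{equation}
\sum_{j\ge2}\frac{\mu^{2j-1}}{\pi^2(2j+1)}\int_0^{\pi/2}\sin^{2j-2}(2\vartheta)\,d\vartheta=\frac1{2\pi\mu^2}\int_0^\mu t^2\left(\frac1{\sqrt{1-t^2}}-1\right)dt,
\end{equation}
which yields (\ref{Qlog}).

\section{Estimating the drifts}\label{AppD}

We use $V_k^2/\omega_k=2m_b/(k^2+2)$, together with $\omega_k\ge k^2/(2m_b)$ and $\omega_k\ge k/(\sqrt2m_b)$. In terms of $w=u/(3m_b)$:
\begin{equation}
\ell(u)=\frac{2g}{m_b}\int_0^\Lambda\frac{k^3e^{-\omega_ku}}{k^2+2}dk\le\min\left(\frac{2g}u,\frac{24gm_b^3}{u^4}\right)\le\frac{2g}u\min(1,w^{-3}).
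\label{ellbound}
\end{equation}
All integrals over $\ell$ will be reduced to:
\begin{equation}
I(y)=\int_0^\infty\frac{dw}w\min(1,w^{-3})\min(1,y\sqrt w)\le\frac72\ln(1+y).
\label{I}
\end{equation}
For $y\le1$ this inequality follows from $I\le12y/5$ and $\ln(1+y)\ge y\ln2$. For $y\ge1$ we have $I=7/3+2\ln y$, while the minimum of $\frac72\ln(1+y)-2\ln y$, attained at $y=4/3$, exceeds $7/3$. In particular:
\begin{equation}
\int_0^\infty\ell(u)\min\left(u,\frac1{2\lambda}\right)^{1/2}du\le\frac{2g}{\sqrt{2\lambda}}\,I\left(\sqrt{6m_b\lambda}\right)\le\theta_\lambda,
\end{equation}
which completes the proof of (\ref{contraction}). The case $\lambda=0$ follows as a limit.

We now prove (\ref{first}). Fix the path up to time $s$ and let $t=s+u\le L$. Then $\mathbf Y_{s,t}$ depends on the continuation only through the displacement $\bd=\br(t)-\br(s)$. Let $P_u(\bd)$ be the Gaussian density of this displacement for free paths and $P_u^*(\bd)$ its exact density. From (\ref{ell}):
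\begin{equation}
|\bb_s^{(1)}-\bb_s^*|\le\int_0^{L-s}du\,\ell(u)\int d\bd\,|P_u^*-P_u| .
\label{TV}
\end{equation}
We thus only need to compare the distributions of a single displacement, and not those of entire paths.

A free continuation consists of three independent parts: the displacement $\bd$, a Brownian bridge on $[s,t]$ that is added to the straight line with displacement $\bd$, and the increments after $t$. We split $\A_L$ according to whether one, none or both of its time arguments lie in $[s,t]$.

The terms with one argument in $[s,t]$ are bounded in absolute value by $2\N(u)$, where:
\begin{equation}
\N(u)=\int_{\bk}\frac{1-e^{-\omega_ku}}{\omega_k^2}\le2\sqrt{6\pi}\,g\sqrt w .
\end{equation}
The estimate follows from $\N'(u)=\int_{\bk}e^{-\omega_ku}/\omega_k\le g\sqrt{2\pi/(m_bu)}$.

The terms with no argument in $[s,t]$ do not depend on the bridge. They depend on $\bd$ only through pairs of times on opposite sides of the interval. They therefore differ from their value at $\bd=0$ by at most $\gamma(u)|\bd|$, where by (\ref{ellbound}):
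\begin{equation}
\gamma(u)=\int_{\bk}\frac{k\,e^{-\omega_ku}}{\omega_k^2}=\int_u^\infty\ell(v)dv\le8g\,w^{-1/4}.
\end{equation}

Let $\A_{\rm in}$ denote the terms with both arguments in $[s,t]$, and let $e^{\chi(\bd)}$ be the average of $e^{\A_{\rm in}}$ over the bridge. We claim that:
\begin{equation}
-\frac{c(u)|\bd|^2}{2u}\le\chi(\bd)-\chi(0)\le0,\qquad
c(u)=\frac1{3u}\int_{\bk}k^2\int_0^u(u-v)v^2e^{-\omega_kv}dv\le\frac23\sqrt{6\pi}\,gm_b\sqrt w .
\end{equation}
For the upper bound, expand $e^{\A_{\rm in}}$ in powers and write each $W$ as an integral over plane waves. The bridge average of a product of plane waves is a positive Gaussian factor times a phase linear in $\bd$, so every order is largest at $\bd=0$. For the lower bound, Jensen's inequality gives $\chi(\bd)-\chi(0)\ge\av{\A_{\rm in}(\bd)-\A_{\rm in}(0)}$, where the bridges are weighted with $e^{\A_{\rm in}(0)}$. The term linear in $\bd$ vanishes under reflection of the bridge. The second derivative along $\bd$ is at most $c(u)|\bd|^2/u$ in absolute value, by the argument used in (\ref{Hess}). The estimate for $c(u)$ follows from $\int_{\bk}k^2e^{-\omega_kv}\le\frac32\sqrt{2\pi m_b}\,g\,v^{-5/2}$.

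The bridge is independent of the later increments, so the three estimates combine to:
\begin{equation}
P_u^*=\frac{P_ue^{\phi}}{\mathcal Z},\qquad \mathcal Z=\int d\bd\,P_ue^\phi,\qquad
-2\N-\gamma|\bd|-\frac{c|\bd|^2}{2u}\le\phi(\bd)\le2\N+\gamma|\bd| .
\end{equation}
Under $P_u$ we have $\av{|\bd|^2}=3u$, and Gaussian concentration for the Lipschitz function $|\bd|$ \cite{BLM} gives $\ln\langle e^{\gamma|\bd|}\rangle\le\gamma\sqrt{3u}+\gamma^2u/2$. Using $1-e^{-y}\le y$, and writing $(\cdot)_+$ for the positive part:
\begin{equation}
\frac12\int d\bd\,|P_u^*-P_u|=\int d\bd\,P_u\left(1-\frac{e^\phi}{\mathcal Z}\right)_+\le\int d\bd\,P_u(\ln\mathcal Z-\phi)_+
\le4\N+2\gamma\sqrt{3u}+\frac{\gamma^2u}2+\frac32c .
\end{equation}
If $\gamma\sqrt u\le1$, the two middle terms add up to at most $4\gamma\sqrt u$. Since the left-hand side never exceeds one, in all cases:
\begin{equation}
\frac12\int d\bd\,|P_u^*-P_u|\le\min\left(1,\,4\N+\frac32c+4\gamma\sqrt u\right)\le\min(1,y_0w^{1/2})+\min(1,y_0w^{1/4}),
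\end{equation}
with $y_0=35g(1+m_b)$. Here we used $8\sqrt{6\pi}<35$ and $32\sqrt{3m_b}<35(1+m_b)$.

We insert this and (\ref{ellbound}) in (\ref{TV}). The first minimum contributes at most $4gI(y_0)$. After the substitution $w\to w^2$, the second contributes at most $8gI(y_0)$. By (\ref{I}) the total is at most $42g\ln(1+y_0)=\delta$, which proves (\ref{first}).

\begin{thebibliography}{99}
\bibitem{Feynman} R. P. Feynman, Phys. Rev. \textbf{97}, 660 (1955).
\bibitem{Adamowski} J. Adamowski, B. Gerlach, and H. Leschke, in \textit{Functional Integration: Theory and Applications} (Plenum, New York, 1980).
\bibitem{Rosenfelder} R. Rosenfelder and A. W. Schreiber, Phys. Lett. A \textbf{284}, 63 (2001).
\bibitem{Luttinger} J. M. Luttinger and C.-Y. Lu, Phys. Rev. B \textbf{21}, 4251 (1980).
\bibitem{Marshall} J. T. Marshall and L. R. Mills, Phys. Rev. B \textbf{2}, 3143 (1970).
\bibitem{Lu} Y. Lu and R. Rosenfelder, Phys. Rev. B \textbf{46}, 5211 (1992).
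\bibitem{Tempere} J. Tempere, W. Casteels, M. K. Oberthaler, S. Knoop, E. Timmermans, and J. T. Devreese, Phys. Rev. B \textbf{80}, 184504 (2009).
\bibitem{Vlietinck} J. Vlietinck, W. Casteels, K. Van Houcke, J. Tempere, J. Ryckebusch, and J. T. Devreese, New J. Phys. \textbf{17}, 033023 (2015).
\bibitem{Grusdt} F. Grusdt, Y. E. Shchadilova, A. N. Rubtsov, and E. Demler, Sci. Rep. \textbf{5}, 12124 (2015).
\bibitem{Grusdt2} F. Grusdt, Phys. Rev. B \textbf{93}, 144302 (2016).
\bibitem{Shchadilova} Y. E. Shchadilova, F. Grusdt, A. N. Rubtsov, and E. Demler, Phys. Rev. A \textbf{93}, 043606 (2016).
\bibitem{Lampart} J. Lampart, The renormalised Bogoliubov-Fr\"ohlich Hamiltonian, arXiv:1909.02430.
\bibitem{Hinrichs} B. Hinrichs and J. Lampart, A lower bound on the critical momentum of an impurity in a Bose-Einstein condensate, arXiv:2311.05361.
\bibitem{Triay} J. Lampart and A. Triay, The excitation spectrum of a Bose gas with an impurity in the Gross-Pitaevskii regime, arXiv:2401.14911.
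\bibitem{IT} T. Ichmoukhamedov and J. Tempere, General memory kernels and further corrections to the variational path integral approach for the Bogoliubov-Fr\"ohlich Hamiltonian, arXiv:2112.06976.
\bibitem{Chen} W.-K. Chen, A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses, arXiv:2311.08351.
\bibitem{Spohn} H. Spohn, Ann. Phys. (N.Y.) \textbf{175}, 278 (1987).
\bibitem{IS} T. Ichmoukhamedov and D. Sels, Reinforcement learning for path integrals in quantum statistical physics, arXiv:2602.16176.
\bibitem{Adjoint} C. Domingo-Enrich, M. Drozdzal, B. Karrer, and R. T. Q. Chen, arXiv:2409.08861; C. Domingo-Enrich and J. Han, arXiv:2604.08580.
\bibitem{Nualart} D. Nualart, \textit{The Malliavin Calculus and Related Topics}, 2nd ed. (Springer, Berlin, 2006), Sec.~1.3.
\bibitem{Follmer} H. F\"ollmer, Time reversal on Wiener space, in Lecture Notes in Mathematics Vol.~1158 (Springer, Berlin, 1986).
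\bibitem{Bley} G. A. Bley and L. E. Thomas, Estimates on functional integrals of quantum mechanics and non-relativistic quantum field theory, arXiv:1512.00356.
\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \textit{Concentration Inequalities} (Oxford University Press, Oxford, 2013), Chaps.~4 and 5.
\bibitem{KSS} B. Kerimkulov, D. \v{S}i\v{s}ka, and {\L}. Szpruch, SIAM J. Control Optim. \textbf{58}, 1312 (2020).
\bibitem{BG} N. Barashkov and M. Gubinelli, Duke Math. J. \textbf{169}, 3339 (2020).
\bibitem{BD} M. Bou\'e and P. Dupuis, Ann. Probab. \textbf{26}, 1641 (1998).
\bibitem{Lehec} J. Lehec, Representation formula for the entropy and functional inequalities, arXiv:1006.3028.
\end{thebibliography}

\end{document}
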